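# The Shape of the Peierls Distortion for Rings of Arbitrary Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the half-filled tight-binding ring of $L$ atoms with an arbitrary elastic energy $f$. For the Hückel model we prove that all energy minimizers with nonvanishing hoppings have their bonds arranged in one universal order, whatever the length, the flux and $f$. In particular an odd ring carries at most one kink, and the kink is monotone. For $L=4k$ at zero flux we prove that such a minimizer has period exactly two unless its mean bond alternation is below an absolute constant times $1/L$. The exception does occur: we construct one strictly convex $f$ for which no ring of length $4k$ has a period-two minimizer. We also settle the three conjectures of Lieb and Nachtergaele on the Peierls–Hubbard ring. The first is true, and the second and third are false.

## 1. INTRODUCTION

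A long ring of carbon atoms lowers its energy by making its bonds alternately short and long. This is the Peierls instability [1], which Longuet-Higgins and Salem [2] analyzed for the annulenes. A comparison of the alternating ring with the uniform one does not, however, identify the configuration of lowest energy. That is the question considered here.

Let $L\ge3$, and let $t_j\ge0$ be the hopping amplitude on the bond $\{j,j+1\}$, with $j$ taken mod $L$. In the presence of a flux $\Phi$ the Hamiltonian is

$$
H=-\sum_{j,\sigma}t_j\big(e^{i\Phi/L}c^\dagger_{j+1,\sigma}c_{j\sigma}+\text{h.c.}\big)+U\sum_j(n_{j\uparrow}-\tfrac12)(n_{j\downarrow}-\tfrac12).
$$

Let $\lambda_0(t)$ be its lowest eigenvalue on Fock space. At fixed $U$ and $\Phi$ we minimize

$$
\mathcal E_L(t)=\lambda_0(t)+\sum_jf(t_j). \tag{1.1}
$$

As in [4], $f$ is continuous and $f(t)\ge Ct$ for large $t$, with some $C>4$. Minimizers then exist. The case $U=0$ is the Hückel model.

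For even $L$, let $d(x,y)$ be the configuration whose hoppings are alternately $x$ and $y$. We say that it has *period two*, also when $x=y$. The *infinite-chain problem* is the minimization of $\lim_L\mathcal E_L(d(x,y))/L$ over $x\ge y\ge0$.

Kennedy and Lieb [3] proved that minimizers have period two when $L$ is even, $U=0$ and $f$ is quadratic. Gontier, Kouande and Séré [5] extended this to positive temperature. Lieb and Nachtergaele [4] used reflection positivity to treat all $f$ and $U$. They showed that a period-two minimizer exists if $L=4k+2$ and $\Phi=0$, or if $L=4k$ and $\Phi=\pi$.

For $L=4k$ at zero flux, they showed that minimizers approach period two as $L\to\infty$, provided the infinite-chain minimizer is unique. Examples without period two were given for $L=4$ in [3] and for $L=8$ in [4]. For odd $L$ and quadratic $f$, kinks were obtained in the limit $L\to\infty$ by Garcia Arroyo and Séré [6], and their decay was studied in [7]. None of these works describes the minimizers on a finite ring when period two fails.

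Three conjectures about $L=4k$, $\Phi=0$ were made in [4]:

1. For each such $L$, some $f$ has no period-two minimizer.
2. If the infinite-chain minimizer for $f$ is unique, then all minimizers have period two once $L$ is large.
3. If a period-two minimizer exists at some $U_0\ge0$, then one exists at every $U>U_0$.

**Main Results.** Label the bonds by the integers $-L/2<j\le L/2$. We call $t$ *ordered* if

$$
t_0\ge t_2\ge t_{-2}\ge t_4\ge t_{-4}\ge\cdots\ge t_{-3}\ge t_3\ge t_{-1}\ge t_1 . \tag{1.2}
$$

The even labels are listed from the left, and the odd labels from the right, by increasing $|j-\frac14|$. Every $t$ has exactly one ordered rearrangement $t^*$. We write $t>0$ if no hopping vanishes.

**Theorem 1 (Shape of the minimizers).** *Let $U=0$. For every $L\ge3$ and every $\Phi$,*

$$
\lambda_0(t)\ge\lambda_0(t^*).
$$

*If $t>0$, equality holds only when $t$ is a rotation or reflection of $t^*$. Hence, for every $f$, there is an ordered minimizer, and every minimizer $t>0$ is ordered after a rotation or reflection.*

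In an ordered configuration strong and weak bonds alternate, and the amplitude of the alternation does not increase as one moves away from bond $0$. On an even ring the pattern is never reversed, so there are no kink–antikink pairs. On an odd ring it is interrupted only where the two extreme labels meet, which gives a single monotone kink. The strong bonds, and likewise the weak bonds, form a sequence with a single hump.

The second theorem says when the hump must be flat. Define the total alternation

$$
D(t)=\sum_j\frac{|t_j-t_{j+1}|}{t_j+t_{j+1}}\le L .
$$

**Theorem 2 (Exact dimerization).** *There is an absolute constant $D_0$ with the following property. Let $U=0$, $\Phi=0$ and $t>0$. Suppose that either*

*i) $L=4k+2$, or*

*ii) $L=4k$, $t$ is ordered, and $D(t)\ge D_0$.*

*Then*

$$
\lambda_0(t)\ge\frac1L\sum_j\lambda_0\big(d(t_j,t_{j+1})\big), \tag{1.3}
$$

*with strict inequality unless $t$ has period two. Consequently, for every $f$ and every $L=4k$, a minimizer $t>0$ has period two or satisfies $D(t)<D_0$.*

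In case i), inequality (1.3) is the chessboard estimate of [4], to which we add the equality case. In case ii) reflection positivity is not available. The bound $D(t)/L<D_0/L$ on the mean alternation does not involve $f$, and it needs no uniqueness assumption. Its order cannot be improved in (1.3): for every $L=4k$, Section 5 gives an ordered $t$ that violates (1.3) and has $D(t)$ above a positive absolute constant.

**Theorem 3 (The three conjectures).** *Let $\Phi=0$.*

*i) There is a strictly convex $f$, smooth except at one point, such that at $U=0$ the infinite-chain minimizer is unique, while no ring of length $4k$ has a period-two minimizer. Thus Conjecture 2 is false.*

*ii) For every $U$ and every $L=4k$ there is a strictly convex $f$ with no period-two minimizer. Thus Conjecture 1 is true.*

*iii) For $L=4$ there is a convex $f$ with a period-two minimizer at $U=0$ and none at $U=1/10$. Thus Conjecture 3 is false.*

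The infinite-chain minimizer in i) is uniform. If instead the unique infinite-chain minimizer has $x>y>0$, the convergence theorem of [4] makes $D$ proportional to $L$. Theorem 2 then gives the conclusion of Conjecture 2 at $U=0$.

**Relation with Rearrangement Problems.** The order (1.2) is Supnick's extremal tour for sums of nearest-neighbor terms [8]. The method of reversing a segment was used for continuants by Motzkin and Straus [9]; see also [10]. The electronic energy couples all bonds, and we make the method applicable by passing to the variational formula for a monomer–dimer gas.

**Extensions and limitations.** The proof of Theorem 1 works at each frequency $\omega$ in (2.1). It therefore applies also to the electronic free energy at any temperature, where the integral becomes a sum over Matsubara frequencies. It also allows any constraint that is symmetric in the bonds, such as a fixed circumference. We do not know whether Theorems 1 and 2 hold for $U\ne0$. Conjecture 3 restricted to quadratic $f$ remains open.

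## 2. DETERMINANTS AND TRANSFER MATRICES

Let $U=0$ and $t>0$, and let $T$ be the one-particle hopping matrix. There are two spin states and $\operatorname{Tr}T=0$, so $\lambda_0=-\operatorname{Tr}|T|$. The identity $|x|=\pi^{-1}\int_0^\infty\log(1+x^2/\omega^2)\,d\omega$ gives Coulson's formula [11],

$$
\lambda_0(t)=-\frac2\pi\int_0^\infty\log\frac{|\det(\omega+iT)|}{\omega^L}\,d\omega. \tag{2.1}
$$

Put $P=\prod_jt_j$. The permutations contributing to the determinant are the matchings of the ring and its two cyclic shifts. Hence $\det(\omega+iT)=M-2i^LP\cos\Phi$, where $M$ is the monomer–dimer partition function [12] with monomer weight $\omega$ and dimer weights $t_j^2$:

$$
M=\operatorname{Tr}(A_L\cdots A_1),\qquad A_j=\begin{pmatrix}\omega&t_j\\ t_{j+1}&0\end{pmatrix}.
$$

The product has positive entries and determinant $(-1)^LP^2$. Write its leading eigenvalue as $Pe^{\Gamma}$, with $\Gamma=\Gamma(\omega,t)>0$. Then

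$$
|\det(\omega+iT)|=
\begin{cases}
2P\big(\cosh\Gamma-(-1)^{L/2}\cos\Phi\big),&L\text{ even},\\[2pt]
2P\sqrt{\sinh^2\Gamma+\cos^2\Phi},&L\text{ odd}.
\end{cases} \tag{2.2}
$$

In both cases the right side is strictly increasing in $\Gamma$. The Perron–Frobenius theorem provides positive unit vectors $\xi_j$, periodic in $j$, such that $A_j\xi_j$ is proportional to $\xi_{j+1}$. Thus $Pe^\Gamma=\prod_j\|A_j\xi_j\|$.

For a pair $x\ge y>0$ we use the notation

$$
a=\tfrac12\log\frac xy,\qquad \delta=\frac{x-y}{x+y}=\tanh a,
$$

$$
p=\sqrt{\omega^2+(x-y)^2},\qquad Q=\sqrt{\omega^2+(x+y)^2}.
$$

If $\{t_j,t_{j+1}\}=\{x,y\}$, the singular values of $A_j$ are $(Q\pm p)/2=\sqrt{xy}\,e^{\pm\gamma}$, where

$$
\sinh\gamma=\frac p{2\sqrt{xy}},\qquad\tanh\gamma=\frac pQ,\qquad\gamma\ge a .
$$

The quantity $\kappa=1-e^{-2\gamma}$ lies between $\tanh\gamma$ and $2\tanh\gamma$. Therefore

$$
\max\Big(\delta,\frac\omega Q\Big)\le\kappa\le\min\Big(1,\;2\delta+\frac{2\omega}{x+y}\Big). \tag{2.3}
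$$

A subscript $j$ on any of these quantities refers to the pair $\{t_j,t_{j+1}\}$. In the configuration $d(x,y)$ consecutive matrices are transposes of each other, so that $\Gamma=L\gamma$.

## 3. A REARRANGEMENT INEQUALITY; PROOF OF THEOREM 1

Fix $\omega>0$ and put $w_j=t_j^2/\omega^2$. Call $n=(n_j)$ *admissible* if $n_j\ge0$ and $m_j:=1-n_j-n_{j+1}\ge0$ for all $j$. Define

$$
\Psi(w,n)=\sum_j\Big[n_j\log w_j-n_j\log n_j+(1-n_j)\log(1-n_j)-m_j\log m_j\Big].
$$

The next lemma is the familiar Bethe formula for dimers on a line. We include a proof because we need its equality case.

**Lemma 4.** *We have $\log(Pe^\Gamma/\omega^L)=\max_n\Psi(w,n)$, where the maximum is over admissible $n$. The maximizer is unique, has $n_j,m_j>0$, and satisfies*

$$
w_j\,m_{j-1}m_j=n_j(1-n_j). \tag{3.1}
$$

**Proof.** Let $\omega z_j$ be the ratio of the first components of $A_j\xi_j$ and $\xi_j$. Then

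$$
z_j=1+\frac{w_j}{z_{j-1}},\qquad Pe^\Gamma=\omega^L\prod_jz_j .
$$

Put $c_j=n_j+m_j=1-n_{j+1}$. By concavity of the logarithm,

$$
c_j\log z_j\ge n_j\log\frac{c_jw_j}{n_jz_{j-1}}+m_j\log\frac{c_j}{m_j}.
$$

Summing over $j$ gives $\sum_j\log z_j\ge\Psi(w,n)$.

Equality holds exactly when $n_j=(1-1/z_j)(1-n_{j+1})$ for all $j$. Each of these relations is a strict contraction of $[0,1]$, so the cyclic system has a unique solution, and it lies in $(0,1)^L$. It satisfies $m_j=c_j/z_j$ and $n_j/m_j=w_j/z_{j-1}$, which give (3.1). **Q.E.D.**

**Proof of Theorem 1.** Suppose that $t>0$ maximizes $\Gamma(\omega,\cdot)$ among its rearrangements, and let $n$ be given by Lemma 4. Then $(w,n)$ maximizes $\Psi$ jointly over rearrangements of $w$ and admissible $n$. Any other such pair with the same value of $\Psi$ must also satisfy (3.1).

*Step 1: $t_j$ is a nondecreasing function of $n_j$.* Exchanging $w_i$ and $w_j$ while keeping $n$ fixed cannot increase $\Psi$. Hence $(n_i-n_j)(w_i-w_j)\ge0$. If $n_i=n_j$, the exchange preserves $\Psi$, and (3.1) gives $w_i=w_j$.

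*Step 2: reversing a segment.* Let $3\le j-i\le L-1$, and reverse both $w$ and $n$ on the bonds $i+1,\dots,j-1$. With the strictly concave function $h(s)=-(1-s)\log(1-s)$, the only change in $\Psi$ is

$$
h(n_i+n_{i+1})+h(n_{j-1}+n_j)\ \longrightarrow\ h(n_i+n_{j-1})+h(n_{i+1}+n_j).
$$

Suppose that $n_i-n_j$ and $n_{i+1}-n_{j-1}$ are nonzero and have the same sign. The new arguments then have the same total as the old ones and lie strictly between them. So admissibility is preserved and $\Psi$ increases, which is impossible.

Suppose next that one of the two differences vanishes. Then $\Psi$ is unchanged, and (3.1) holds before and after the reversal. If $n_i=n_j$, equation (3.1) at bond $i$ gives $n_{i+1}=n_{j-1}$. If $n_{i+1}=n_{j-1}$, equation (3.1) at the bond originally labeled $i+1$ gives $n_i=n_j$.

Thus the two differences both vanish or have opposite signs. It follows that, for each integer $s$, the numbers

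$$
(-1)^j(n_j-n_{s-j}),\qquad s/2<j<(s+L)/2, \tag{3.2}
$$

are all positive, all negative, or all zero.

*Step 3: the order.* Rotate and reflect so that $n_0$ is maximal and $n_1\le n_{-1}$. Looking at the smallest $j$ in (3.2), we see that these numbers are nonnegative for $s=0$ and $s=1$, and nonpositive for $s=2$. The cases $s=0$ and $s=2$ give

$$
n_0\ge n_2\ge n_{-2}\ge n_4\ge\cdots,\qquad n_1\le n_{-1}\le n_3\le n_{-3}\le\cdots .
$$

The last term of the first chain is at least the last term of the second. For even $L$ this is the case $s=1$, $j=L/2$. For odd $L$ it is the case $s=2$, $j=(L+1)/2$. Thus $n$ is ordered, and by Step 1 so is $t$.

The ordered rearrangement does not depend on $\omega$. We have therefore shown that $\Gamma(\omega,t)\le\Gamma(\omega,t^*)$ for all $t>0$ and all $\omega$, with equality only for rotations and reflections of $t^*$. Since $P$ is invariant under rearrangement, (2.1) and (2.2) give the inequality and its equality case. The inequality extends to $t\ge0$ by continuity. Finally, $\sum_jf(t_j)$ is invariant under rearrangement. **Q.E.D.**

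## 4. EXACT DIMERIZATION; PROOF OF THEOREM 2

Throughout this section $L=2N$, $\Phi=0$ and $t>0$. The letters $c,C$ denote positive absolute constants, and $\asymp$ means comparable up to such constants. Put

$$
\sigma(\omega)=\sum_j\gamma_j-\Gamma,\qquad S=\int_0^\infty\sigma(\omega)\,d\omega .
$$

We first express $\sigma$ through the misalignment of consecutive transfer matrices. The leading right singular vector of $A_j$ makes the angle $\vartheta(t_j,t_{j+1})\in(0,\pi/2)$ with the first axis, where

$$
2\vartheta(u,v)=\arctan\frac{u+v}\omega+\arctan\frac{u-v}\omega,\qquad
\partial_v\vartheta=-\frac{2uv\,\omega}{p^2Q^2}.
$$

Here $p$ and $Q$ refer to the pair $\{u,v\}$. The leading left singular vector has angle $\vartheta(t_{j+1},t_j)$.

Write the angle of $\xi_j$ as $\vartheta(t_j,t_{j+1})+\psi_j$, so that $|\psi_j|<\pi/2$. Then

$$
\|A_j\xi_j\|^2=t_jt_{j+1}e^{2\gamma_j}\big[1-(1-e^{-4\gamma_j})\sin^2\psi_j\big],
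$$

and consequently

$$
\sigma\ge cX,\qquad X:=\sum_j\kappa_j\psi_j^2 . \tag{4.1}
$$

Since $\det A_j<0$, the angle of $\xi_{j+1}$ is $\vartheta(t_{j+1},t_j)-\psi'_j$, where $\tan\psi'_j=e^{-2\gamma_j}\tan\psi_j$. Therefore

$$
\psi_j+\psi'_{j-1}=\phi_j:=\vartheta(t_j,t_{j-1})-\vartheta(t_j,t_{j+1}). \tag{4.2}
$$

Concavity of $\arctan$ on $[0,\infty)$ gives $|\psi'_j|\le|\psi_j|$ and $|\psi_j-\psi'_j|\le\kappa_j|\psi_j|$.

If $\sigma(\omega)=0$, then all $\phi_j$ vanish, and $t$ has period two. Case i) of Theorem 2 now follows from (2.1) and (2.2), because $\log(\cosh v+1)$ is convex and strictly increasing for $v>0$.

From now on $L=4k$, $t$ is ordered, and $D=D(t)$ is larger than a sufficiently large absolute constant. Recall that $L\ge D$. Define the decreasing convex function $r(v)=-2\log(1-e^{-v})$, so that $\log(2\cosh v-2)=v-r(v)$. By (2.1) and (2.2),

$$
\lambda_0(t)-\frac1L\sum_j\lambda_0\big(d(t_j,t_{j+1})\big)=\frac2\pi(S-\Delta), \tag{4.3}
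$$

where

$$
\Delta=\frac1L\sum_jR_j-\int_0^\infty r(\Gamma)\,d\omega,\qquad R_j=\int_0^\infty r(L\gamma_j)\,d\omega .
$$

We shall prove that $\Delta\le S/2$.

By (1.2), the intervals $I_j=[y_j,x_j]$ are nested:

$$
I_0\supset I_1\supset\cdots\supset I_N,\qquad I_{j-1}\supset I_{-j}\supset I_{j+1}\quad(1\le j<N). \tag{4.4}
$$

By scaling we may assume that $1\in I_N$. Then $y_j\le1\le x_j$ for all $j$.

Join the points $(x_j,y_j)$, $0\le j\le N$, by consecutive segments, each parallel to an axis. Along this path $x$ decreases and $y$ increases. Let $\ell(i,j)$ be the integral of

$$
\frac{4xy^2\omega}{p^2Q^2}\,|da|
$$

over the part of the path between $i$ and $j$.

**Lemma 5.** *For $0\le i\le j\le N$,*

$$
\ell(i,j)\le|\psi_i|+|\psi_j|+\Big(X\sum_{n=i}^j\kappa_n\Big)^{1/2}. \tag{4.5}
$$

*Moreover, for every $j$,*

$$
R_j+\int_0^\infty e^{-L\gamma_j/2}\,d\omega\le\frac CL\,e^{-La_j/4}. \tag{4.6}
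$$

**Proof.** For $1\le n\le N$, the order (1.2) gives $(-1)^n\phi_n=|\phi_n|$. The formula for $\partial_v\vartheta$, together with $|dx|+|dy|\ge2y|da|$, gives $|\phi_n|\ge\ell(n-1,n)$. Multiply (4.2) by $(-1)^n$ and sum over $i<n\le j$. The interior terms combine into $\pm(\psi_n-\psi'_n)$, and the Schwarz inequality yields (4.5).

For (4.6), the set $\{\omega>0:L\gamma\le v\}$ is empty if $v<La$. Otherwise its measure is at most

$$
2ye^a\sinh(v/L)\le 2(v/L)e^{2v/L}.
$$

The derivatives of $r(v)$ and $e^{-v/2}$ are bounded in modulus by $C(1+1/v)e^{-v/2}$. The left side of (4.6) is thus at most

$$
\frac CL\int_{La}^\infty(1+v)e^{2v/L-v/2}\,dv,
$$

and the claim follows since $L\ge16$. **Q.E.D.**

The next lemma shows that pairs whose alternation is well below the average are costly. Let $\theta(u)$ be the fraction of the $L$ pairs for which $L\delta_j\le u$.

**Lemma 6.** $\displaystyle S\ge\frac cL\int_1^{D/8}\theta(u)\,\frac{du}u$.

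**Proof.** Take $\omega=u/L$ with $1\le u\le D/8$. It suffices to show that $X\ge c\,\theta(u)/u$.

By (4.4), $\sum_{j=0}^N\delta_j\ge D/2\ge4u$. The indices in $[0,N]$ with $\delta_j\ge2\omega$ form an interval $[0,j_1]$, and the remaining indices contribute at most $2u$ to this sum. Since $\delta_j\le\kappa_j\le1$, there is an $i_0$ such that

$$
u\le\sum_{n=i_0}^{j_1}\kappa_n\le2u .
$$

Hence $\psi_i^2\le X/u$ for some $i\in[i_0,j_1]$. For $j_1<n\le N$ we have $\kappa_n\le6\omega$ by (2.3), so that $\sum_{n=i_0}^N\kappa_n\le8u$.

Now let $j\in[0,N]$ satisfy $\delta_j\le\omega$. The path from $i$ to $j$ crosses the region $\omega\le\delta\le2\omega$, over which $a$ changes by at least $\omega$. In this region $x,y,Q\asymp1$ and $p\asymp\omega$. Thus $\ell(i,j)\ge c$, and (4.5) gives

$$
c\le|\psi_j|+4\sqrt{uX}.
$$

So either $X\ge c^2/(64u)$, or $|\psi_j|\ge c/2$ for all such $j$. By (4.4) there are at least $L\theta(u)/2$ such indices, and by (2.3) each has $\kappa_j\ge c\omega$. The second alternative therefore gives $X\ge cu\,\theta(u)$. The required bound holds in both cases. **Q.E.D.**

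Choose a reference pair by setting $j_*=N$ if $D\ge\sqrt L$, and $j_*=N/2$ otherwise. Its quantities will carry a subscript $*$. By (4.4), $\delta_*\le4D/L$. Define

$$
\rho_j=\Big|\log\frac{x_j}{x_*}\Big|+\Big|\log\frac{y_j}{y_*}\Big|,
$$

$$
G(\rho)=\min\Big(\frac{\rho^2}{\delta_*},\,\rho,\,1\Big),\qquad V=\sum_jG(\rho_j).
$$

**Lemma 7.** *If $L\delta_*>D/16$, then $S\ge c\,e^{-8a_*}V/(LD)$.*

**Proof.** Put $\mu=x_*-y_*\asymp x_*\delta_*$, and take $\mu\le\omega\le2\mu$. We claim that

$$
\kappa_j\ge c\delta_*\quad(0\le j\le N),\qquad\sum_j\kappa_j\le CD .
$$

For the first bound use $\kappa_j\ge\delta_j$ when $j\le j_*$, and $\kappa_j\ge\omega/Q_j\ge\mu/(4x_*)$ when $j>j_*$. For the second, if $\delta_*\le\frac12$ then $x_*\le3$ and $\omega\le C\delta_*$, so (2.3) applies. If $\delta_*>\frac12$, then $L\le8D$.

Each of the intervals $[0,j_*]$ and $[j_*,N]$ contains an index $i$ with $\psi_i^2\le CDX$. If $j_*=N/2$, this holds because the sum of $\kappa_j$ over either interval is at least $cD$. If $j_*=N$, take $i=N$ and use $1/\kappa_N\le CL/D\le CD$.

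Given $j\in[0,N]$, apply (4.5) between $j$ and such an index on the other side of $j_*$. This gives $\ell(j,j_*)\le|\psi_j|+C\sqrt{DX}$, and hence

$$
\sum_{j=0}^N\kappa_j\,\ell(j,j_*)^2\le CD^2X . \tag{4.7}
$$

For $0\le j\le N$ we have $\rho_j=2|a_j-a_*|$. On the part of the path where $2|a-a_*|\le\delta_*$, we have $x,Q\asymp x_*$, $y\asymp y_*$ and $p\asymp\mu$. Therefore

$$
\ell(j,j_*)\ge c\,e^{-4a_*}\min(\rho_j/\delta_*,1).
$$

We also have $\kappa_j\ge c\tanh(\rho_j/2)$. For $j\le j_*$ this follows from $a_j\ge\rho_j/2$. For $j>j_*$ it follows from $a_*\ge\rho_j/2$ and $\kappa_j\ge c\delta_*$. Thus the $j$th term of (4.7) is at least $c\,e^{-8a_*}G(\rho_j)$.

By (4.4), $\rho_{-j}\le\rho_{j-1}+\rho_{j+1}$ for $1\le j<N$. Since $G(\rho+\rho')\le4G(\rho)+4G(\rho')$, it follows that $V\le C\sum_{j=0}^NG(\rho_j)$. We conclude that $\sigma\ge c\,e^{-8a_*}V/D^2$ on $[\mu,2\mu]$. Now integrate, using $\mu\ge\delta_*>D/(16L)$. **Q.E.D.**

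**Proof of Theorem 2 ii).** Call the pair $j$ *low* if $u_j:=L\delta_j\le D/32$. Lemma 6 implies

$$
S\ge\frac c{L^2}\sum_{j\text{ low}}\log\frac D{8\max(1,u_j)},
$$

while (4.6) gives $R_j\le CL^{-1}e^{-u_j/4}$. If $u_j\le\sqrt D$, the logarithm is large. If $u_j>\sqrt D$, the logarithm is at least $\log4$ and the exponential is small. Hence, for large $D$,

$$
\frac1L\sum_{j\text{ low}}R_j\le\frac S4 . \tag{4.8}
$$

*Case 1: $L\delta_*\le D/16$.* By the choice of $j_*$ we have $\theta(D/16)\ge D^{-2}$. Lemma 6 then gives $S\ge c/(LD^2)$. The pairs that are not low have $R_j\le CL^{-1}e^{-D/128}\le S/4$. Since $r\ge0$, we obtain $\Delta\le S/2$.

In the remaining cases $La_*\ge L\delta_*>D/16$. Every pair that is not low then has $a_j\ge ca_*$. This is clear if $j_*=N$. Otherwise $\delta_*\le4/D$ is small, and $a_*\le8D/L\le256\,a_j$. By (4.6),

$$
R_j\le\frac CL\,e^{-cLa_*}\qquad(j\text{ not low}). \tag{4.9}
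$$

*Case 2: $L\delta_*>D/16$ and $V\ge1$.* Lemma 7 gives $S\ge c\,e^{-8a_*}/(LD)$. As $L\ge D$ and $La_*>D/16$, the right side of (4.9) is at most $S/4$ for large $D$. Again $\Delta\le S/2$.

*Case 3: $L\delta_*>D/16$ and $V<1$.* Now $\rho_j<1$ for all $j$. Since $r$ is decreasing and convex, and $\Gamma\le\sum_j\gamma_j$,

$$
\Delta\le\frac1L\sum_j\int_0^\infty B_j\,d\omega,
$$

where

$$
B_j=r(L\gamma_j)-r(L\gamma_*)-Lr'(L\gamma_*)(\gamma_j-\gamma_*).
$$

The number $e^\gamma$ is the norm of a matrix whose nonzero entries are $\omega/\sqrt{xy}$, $\sqrt{x/y}$ and $\sqrt{y/x}$. The norm is monotone in these entries, so $|\gamma_j-\gamma_*|\le\rho_j/2$. For $v\ge1$ we have $|r'(v)|+r''(v)\le Ce^{-v}$.

If $\rho_j\le\delta_*$, then $\gamma_j\ge\gamma_*/2$, and Taylor's theorem gives $B_j\le CL^2\rho_j^2e^{-L\gamma_*/2}$. By (4.6),

$$
\int B_j\,d\omega\le CD\,G(\rho_j)\,e^{-La_*/4}.
$$

If $\rho_j>\delta_*$, then $G(\rho_j)=\rho_j\ge1/L$. Dropping the term $-r(L\gamma_*)$, we find

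$$
\int B_j\,d\omega\le R_j+C\,G(\rho_j)\,e^{-La_*/4}.
$$

Combining these bounds with (4.8) and (4.9) gives

$$
\Delta\le\frac S4+\frac{CD}L\,e^{-cLa_*}V .
$$

By Lemma 7 the last term is at most $S/4$ for large $D$.

Thus $\Delta\le S/2$ in all cases. Since $S>0$ unless $t$ has period two, (4.3) proves (1.3) and its strictness.

Finally, the elastic energy of $t$ equals the average of the elastic energies of the $d(t_j,t_{j+1})$. So (1.3) cannot be strict at a minimizer. Together with Theorem 1, this proves the last assertion. **Q.E.D.**

## 5. COUNTEREXAMPLES; PROOF OF THEOREM 3

Let $L=2N=4k$ and $\Phi=0$. Until further notice $U=0$. For $x\ge y\ge0$ and $\theta_n=2\pi n/N$, put

$$
K_L(x,y)=-\frac2L\lambda_0(d(x,y))=\frac2N\sum_{n=1}^N|x+ye^{i\theta_n}|,\qquad g_L(y)=K_L(1,y).
$$

Let $K_\infty$ and $g_\infty$ be the limits as $L\to\infty$. All these functions are convex.

**The long-wavelength instability.** Lieb and Nachtergaele [4] found, partly numerically, that the most dangerous perturbation of a weakly dimerized ring has wavelength $L$. We now establish an instability of this wavelength for every $L=4k$. Let $t^\varepsilon$ have strong bonds equal to $1$ and weak bonds $y-\varepsilon\cos(2\pi m/N)$, $m=1,\dots,N$.

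**Lemma 8.** *There is an absolute constant $c_0\in(0,1)$ such that, for every $L=4k$ and $y=y_L:=1-c_0/L$,*

$$
\lambda_0(t^\varepsilon)=\lambda_0(d(1,y))-b_L\,\varepsilon^2\sum_m\cos^2\frac{2\pi m}N+O(\varepsilon^3),\qquad b_L>\tfrac12g_L''(y).
$$

**Proof.** We have $\lambda_0=-2\operatorname{Tr}|B|$, where $B$ is the $N\times N$ block of $T$ joining the two sublattices. For $\Lambda=\operatorname{diag}(s_n)>0$ and a small matrix $Y$, we use the expansion

$$
\operatorname{Tr}|\Lambda+Y|=\operatorname{Tr}\Lambda+\operatorname{Re}\operatorname{Tr}Y+\sum_{m,n}\frac{|Y_{mn}-\overline{Y_{nm}}|^2}{4(s_m+s_n)}+O(\|Y\|^3).
$$

It follows by maximizing $\operatorname{Re}\operatorname{Tr}e^Z(\Lambda+Y)$ over anti-Hermitian $Z$.

In the Fourier basis the unperturbed block is diagonal. Up to an overall sign its entries are $1+ye^{i\theta_n}=s_ne^{i\varphi_n}$. Adding a real sequence $v$ to the weak bonds corresponds to $Y_{mn}=\hat v(m-n)e^{i(\theta_n-\varphi_m)}$, where $\hat v$ is the Fourier transform normalized by $1/N$.

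With $\alpha_n=\theta_n-\varphi_n$, the quadratic term becomes $\sum_q|\hat v(q)|^2\chi_q$, where

$$
\chi_q=\sum_n\frac{\sin^2\frac12(\alpha_n+\alpha_{n+q})}{s_n+s_{n+q}} .
$$

The linear term vanishes for $t^\varepsilon$. Thus $b_L=2\chi_1/N$ and $\frac12g_L''=2\chi_0/N$. We must show that $\chi_1>\chi_0$.

First let $y\uparrow1$. For $|\theta|<\pi$ we get $s=2\cos(\theta/2)$ and $\alpha=\theta/2$. At $\theta=\pi$ we have $s=1-y$ and $\alpha=\pi$, and this mode does not contribute to $\chi_0$. Put $h=\pi/N$ and $w(\beta)=\cos^2\beta/\sin\beta$. In the limit,

$$
4\chi_0=2\sum_{n=1}^{N/2-1}w(nh),
$$

$$
4\chi_1=\frac2{\cos(h/2)}\sum_{n=1}^{N/2-1}w\big((n+\tfrac12)h\big)+\frac2{\sin h}+2 .
$$

The last two terms come from the two pairs of modes containing $\theta=\pi$.

For $N=2$ this gives $\chi_1-\chi_0=1$. For $N\ge4$, use that $w$ decreases on $(0,\pi/2]$, that $w(\pi/2)=0$, and that $w(h)\le1/\sin h$. We obtain

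$$
4(\chi_1-\chi_0)\ge2+2\big[w(3h/2)-w(2h)\big]\ge cN .
$$

Now let $y=1-\eta$, with $\eta N$ small. Each $s_n$ differs from its limit by $O(\eta)$. For $\theta_n\ne\pi$, the angle $\alpha_n$ differs from its limit by $O(\eta/s_n)$, while at $\theta=\pi$ it does not change. Hence $\chi_0$ and $\chi_1$ differ from their limits by

$$
O\Big(\eta\sum_{\theta_n\ne\pi}s_n^{-2}\Big)=O(\eta N^2).
$$

The lemma follows for small $c_0$. **Q.E.D.**

For small $\varepsilon>0$, the configuration $t^\varepsilon$ is ordered after a rotation and has $D\ge c_0/2$. By Lemma 8 it violates (1.3). This proves the remark following Theorem 2.

**Proof of Theorem 3 i).** We need two facts about $K_L$. First, by (2.1) and (2.2),

$$
g_L'(y)=g_\infty'(y)-\frac4\pi\int_0^\infty r'(L\gamma)\,\partial_y\gamma\,d\omega,\qquad0<y<1 .
$$

Both factors of the integrand are negative, and $|r'|$ is strictly decreasing. Since $g_4=2$ on $[0,1]$, it follows that

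$$
0=g_4'<g_8'<\cdots<g_\infty'\qquad\text{on }(0,1). \tag{5.1}
$$

Second, at the diagonal the derivatives of $K_L$ from the side $x>y$ are

$$
\partial_xK_L=\frac2N\Big(\cot\frac\pi{2N}+1\Big),\qquad\partial_yK_L=\frac2N\Big(\cot\frac\pi{2N}-1\Big).
$$

By convexity, for $x>y$ and also for $L=\infty$,

$$
\partial_yK_L\le\frac4\pi\le\partial_xK_L . \tag{5.2}
$$

Let $\zeta_L$ increase strictly and smoothly from $0$ to $1$ on $[y_L,y_{L+4}]$, with all derivatives vanishing at both ends. Define $f$ by $f(0)=0$ and

$$
f'(y)=
\begin{cases}
-e^{-1/(y_4-y)},&0\le y<y_4,\\
(1-\zeta_L)g_L'+\zeta_Lg_{L+4}',&y_L\le y\le y_{L+4},\quad L=4,8,\dots,\\
5+2(y-1),&y>1 .
\end{cases}
$$

By (5.1), (5.2) and the convexity of the $g_L$, the function $f$ is strictly convex. It is smooth away from $1$ and satisfies the growth condition. On $(0,1)$ it has three further properties:

- $f'<g_\infty'\le4/\pi$.
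- $f'-g_L'$ is negative to the left of $y_L$ and positive to the right.
- $f''(y_L)=g_L''(y_L)$.

The energy of $d(x,y)$ is $N[f(x)+f(y)-K_L(x,y)]$. Since $K_L$ is 2-Lipschitz in each variable, a period-two minimizer has $x,y\le1$. By (5.2) it has $x=1$. Hence the best period-two configuration on the ring is $d(1,y_L)$, and the unique infinite-chain minimizer is $d(1,1)$.

Finally, Lemma 8 and $f''(y_L)=g_L''(y_L)$ give, for small $\varepsilon\ne0$,

$$
\mathcal E_L(t^\varepsilon)-\mathcal E_L(d(1,y_L))=-\Big(b_L-\tfrac12g_L''(y_L)\Big)\varepsilon^2\sum_m\cos^2\frac{2\pi m}N+O(\varepsilon^3)<0 .
$$

So no minimizer has period two. **Q.E.D.**

**Proof of Theorem 3 ii).** With the $f$ just constructed, let $\epsilon_L>0$ be the difference at $U=0$ between the best period-two energy and the minimum. Replacing $f(t)$ by $sf(t/s)$ multiplies this difference by $s$. The interaction changes every energy by at most $|U|L/4$. It suffices to take $s>|U|L/(2\epsilon_L)$. **Q.E.D.**

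**Proof of Theorem 3 iii).** The idea is to place a strongly dimerized state, on which $U$ has almost no effect, just below a non-periodic state that $U$ favors.

Let $L=4$ and $W=\sum_j(n_{j\uparrow}-\frac12)(n_{j\downarrow}-\frac12)$, so that $\|W\|=1$. For ordered $t$ and $U=0$,

$$
\lambda_0(t)=-2\sqrt{(t_0+t_2)^2+(t_{-1}-t_1)^2}. \tag{5.3}
$$

If $t_0t_2\ne t_1t_{-1}$, the ground state $\Omega$ at $U=0$ is unique. It is a product of two identical half-filled Slater determinants with $\langle n_{j\sigma}\rangle=\frac12$, so $\langle W\rangle=0$. Also $W\Omega\ne0$, because $\Omega$ has nonzero amplitude on configurations in which both spins occupy the same two sites.

For $t'=(2,2,2,1)$ it follows that switching on $U=1/10$ lowers $\lambda_0$ by some $\epsilon\in(0,1/10]$. Put

$$
e_1=2\sqrt{17}-\frac3{10}>7.94,\qquad2\nu=e_1+\frac\epsilon2 .
$$

For large $b$, let $f$ be the convex piecewise linear function with corners at $1,2,b$, with slope $-5$ on $[0,1]$ and slope $5$ beyond $b$, and with

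$$
f(1)=0,\qquad f(2)=\frac1{10},\qquad f(b)=2b-\nu .
$$

For every $U$, the function $\lambda_0$ is concave, and it is 2-Lipschitz in each $t_j$. Therefore the minimum of $\mathcal E_4$ is attained with all hoppings in $\{1,2,b\}$. The same is true of the minimum over period-two configurations.

At $U=0$, Theorem 1 and (5.3) give the following lowest energies for large $b$.

| Hoppings equal to $b$ | Lowest energy |
|---|---|
| none | $-e_1$, at $t'$ |
| one | $-\nu-3.9+o(1)$ |
| two | $-2\nu$, at $d(b,1)$ |
| three or four | tends to $+\infty$ |

Since $\nu>3.97$, the period-two configuration $d(b,1)$ is a minimizer.

At $U=1/10$ the energy of $t'$ is $-e_1-\epsilon$. We compare it with the period-two candidates.

- For $x,y\in\{1,2\}$, the energy of $d(x,y)$ is at least $-7.8-0.1>-e_1$.
- The energy of $d(b,b)$ tends to $+\infty$ with $b$.
- For $y\in\{1,2\}$, the noninteracting ground state of $d(b,y)$ has gap $b-y$ and $\langle W\rangle=0$. The interaction thus changes its energy by $O(1/b)$, so that this energy is at least $-e_1-\epsilon/2-O(1/b)$.

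For large $b$ all of these exceed $-e_1-\epsilon$. Hence no minimizer has period two. **Q.E.D.**

## REFERENCES

[1] R. E. Peierls, *Quantum Theory of Solids*, Clarendon, Oxford, 1955.

[2] H. C. Longuet-Higgins and L. Salem, "The alternation of bond lengths in long conjugated chain molecules", *Proc. Roy. Soc. A* **251** (1959) 172–185.

[3] T. Kennedy and E. H. Lieb, "Proof of the Peierls instability in one dimension", *Phys. Rev. Lett.* **59** (1987) 1309–1312.

[4] E. H. Lieb and B. Nachtergaele, "Stability of the Peierls instability for ring-shaped molecules", *Phys. Rev. B* **51** (1995) 4777; arXiv:cond-mat/9410100.

[5] D. Gontier, A. E. K. Kouande and É. Séré, "Phase transition in the Peierls model for polyacetylene", arXiv:2211.09588.

[6] M. Garcia Arroyo and É. Séré, "Existence of kink solutions in a discrete model of the polyacetylene molecule", preprint (2012).

[7] D. Gontier, A. E. K. Kouande and É. Séré, "Exponential decay of the critical points in a discrete model of polyacetylene", arXiv:2308.00145.

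[8] F. Supnick, "Extreme Hamiltonian lines", *Ann. of Math.* **66** (1957) 179–201.

[9] T. S. Motzkin and E. G. Straus, "Some combinatorial extremum problems", *Proc. Amer. Math. Soc.* **7** (1956) 1014–1021.

[10] A. De Luca and L. Q. Zamboni, "On the extremal values of the cyclic continuants of Motzkin and Straus", arXiv:2108.11313.

[11] C. A. Coulson, "On the calculation of the energy in unsaturated hydrocarbon molecules", *Proc. Cambridge Philos. Soc.* **36** (1940) 201–203.

[12] O. J. Heilmann and E. H. Lieb, "Theory of monomer-dimer systems", *Commun. Math. Phys.* **25** (1972) 190–232.
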